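# The exact degrees of freedom of interference channels with CoMP transmission and reception

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the sum degrees of freedom (DoF) of the $K$-user interference channel in which each message is sent by $M_t$ consecutive transmitters and decoded from $M_r$ consecutive receivers. The outer bound of Annapureddy, El Gamal and Veeravalli is tight for all $K,M_t,M_r$. It is attained even on a single constant channel, for almost every channel matrix. This proves and strengthens their conjecture. We also show that, with non-consecutive transmit sets and no receiver cooperation, $K^{o(1)}$ transmitters per message suffice for $(1-o(1))K$ DoF.

## 1. Introduction

Receiver $i$ observes $\sum_{j=1}^K h_{ij}X_j$ plus unit complex Gaussian noise. The transmitters have average power constraints, and the coefficients are known to all nodes. Message $k$ is known to the transmitters in $T_k$ and is decoded from the outputs of the receivers in $R_k$. The *CoMP channel* of [1] has
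$$T_k=\{k,\dots,k+M_t-1\},\qquad R_k=\{k,\dots,k+M_r-1\}\pmod K .$$
As in [1], $\mathrm{DoF}(K,M_t,M_r,L)$ is the sum DoF of $L$ generic parallel channels, divided by $L$. Its upper limit as $L\to\infty$ is $\mathrm{DoF}(K,M_t,M_r)$. "Generic" means outside a proper algebraic subset. Throughout, put
$$s=M_t+M_r-2 .$$

### Previous results

Without cooperation the DoF is $K/2$ [3, 4]. Annapureddy, El Gamal and Veeravalli proved that it equals $K$ exactly when $M_t+M_r\ge K+1$ [1, Theorem 3]. For $M_t+M_r\le K$, every $L$ and generic coefficients, they proved [1, Theorem 2]
$$
\mathrm{DoF}(K,M_t,M_r,L)\le
\begin{cases}
\dfrac{K+s}{2}, & K+s\text{ even},\\[2mm]
\dfrac{K}{K-1}\cdot\dfrac{K+s-1}{2}, & K+s\text{ odd}.
\end{cases}\tag{1}
$$
For $M_r=1$, they showed that (1) is tight as $L\to\infty$ when $M_t\in\{K-2,K-1\}$. They also verified by computer that
$$\mathrm{DoF}(K,M_t,1)\ge (K+M_t-1)/2$$
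for $K<10$, and conjectured this for all $K$. The obstacle was a Jacobian rank condition. Similar conditions are still checked by computer in recent work on a related model [10].

They also asked whether the small gain in (1) is fundamental or an artifact of consecutive sets. For arbitrary sets with $|T_k|\le M$ and $R_k=\{k\}$, the sequel [2] studies the per-user DoF as $K\to\infty$. It equals $1/2$ for $M=2$, is at most $5/8$ for $M=3$, and is at most $(M-1)/M$ for all $M\ge2$.

To my knowledge these remain the best results. Even the conjectured lower bound needs $M=\Omega(K)$ to give a fixed per-user gain over $1/2$.

### New results

Call $\delta$ *attainable* for given sets $T_k,R_k$ if both of the following hold.

1. For every $\varepsilon>0$, all sufficiently large $L$ and generic coefficients, linear beamforming gives every user normalized DoF at least $\delta-\varepsilon$.
2. For every $L\ge1$ and Lebesgue-almost all coefficients, all users can simultaneously achieve normalized DoF $\delta$.

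**Theorem 1.** *Let $M_t+M_r\le K$ and $m=\lfloor (K-s)/2\rfloor$. Then $(m+s)/(2m+s)$ is attainable on the CoMP channel. Consequently*
$$
\mathrm{DoF}(K,M_t,M_r)=K\,\frac{m+s}{2m+s},
$$
*which is the right side of (1). For every fixed $L\ge1$, the normalized sum DoF has this same value for almost all coefficients.*

Together with [1, Theorem 3], this determines the DoF for all parameters. It implies the conjecture of [1], and exceeds the conjectured lower bound when $1<M_t<K$ and $K+M_t$ is even. For example, $\mathrm{DoF}(6,2,1)=18/5>7/2$.

**Theorem 2.** *Let $K\ge2$, $n=\lceil\log_2K\rceil$, and let $r\ge1$ be an integer. Label the users $0,\dots,K-1$ in binary. Let $T_k$ consist of the labels within Hamming distance $2r$ of $k$, and let $R_k=\{k\}$. Then $|T_k|\le(n+1)^{2r}$, and a per-user DoF of at least*
$$1-8e^{-r^2/(2n)}$$
*is attainable.*

Thus, for $0<\varepsilon\le 1/2$ and large $K$, sum DoF $(1-\varepsilon)K$ is achievable with
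$$M=\exp\!\Big(O\big(\sqrt{\log K\,\log(1/\varepsilon)}\,\log\log K\big)\Big).$$
Taking $\varepsilon=1/\log K$ gives $(1-o(1))K$ DoF with $M=K^{o(1)}$. Consecutive sets of that size give only $(1/2+o(1))K$. So, in this regime, the small gain in (1) is an artifact of the sets. Whether a constant $M$ can beat $1/2$ per user as $K\to\infty$ is not settled here.

Section 2 reduces achievability to a matrix identity. Sections 3 and 4 solve that identity in the two settings.

## 2. A matrix identity that implies achievability

Regard the entries of $H=(h_{ij})$ as indeterminates. Let $F=\mathbb Q(h_{ij})$, let $\mathbb F$ be an algebraic closure of $F$, and put $G=H^{-1}$. A scalar matrix such as $H$ acts on $(\mathbb F^p)^K$ as $H\otimes I_p$.

**Definition.** A *scheme of type $(\lambda,\mu,d)$* consists of five $K\times K$ block matrices over $\mathbb F$:

- $V$ and $V'$, with blocks of sizes $\lambda\times d$ and $\mu\times d$, where $V_{jk}$ and $V'_{jk}$ vanish unless $j\in T_k$;
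- $U$ and $U'$, with blocks of sizes $d\times\mu$ and $d\times\lambda$, where $U_{ki}$ and $U'_{ki}$ vanish unless $i\in R_k$;
- $C$, with blocks of size $\mu\times\lambda$ and **no support restriction**.

They must satisfy
$$U'HV+UHV'+UCV=I. \tag{2}$$

The left side has the form of the derivative of $UHV$, with $C$ playing the derivative of $H$. We will use two elementary facts.

*Eliminating $C$.* Given $U,U',V,V'$, put $\Delta=I-U'HV-UHV'$. A matrix $C$ with $\Delta=UCV$ exists provided
$$\Delta(\ker V)=0,\qquad \operatorname{im}\Delta\subseteq\operatorname{im}U. \tag{3}$$

*Reciprocity.* Transpose (2) and apply an automorphism of $\mathbb F$ extending $h_{ij}\mapsto h_{ji}$. The result is a scheme of type $(\mu,\lambda,d)$ with $T_k$ and $R_k$ interchanged.

We also need Kleinbock's theorem [6, Theorem 1.1]. Let $g_1,\dots,g_N$ be holomorphic on a domain in a complex affine space, with $1,g_1,\dots,g_N$ linearly independent over $\mathbb R$. Then for almost every $z$ and every $v>(N-1)/2$, the inequality $|p+q\cdot g(z)|\le\|q\|^{-v}$ has only finitely many solutions with $p\in\mathbb Z$ and $0\ne q\in\mathbb Z^N$.

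**Proposition 3.** *If a scheme of type $(\lambda,\mu,d)$ exists, then $d/(\lambda+\mu)$ is attainable.*

The proof uses the nearly invariant monomial spaces of Cadambe and Jafar [3]. Its last step is real interference alignment [4], in the complex form used in [5].

**Proof.** *Step 1: an auxiliary channel.* Put $\nu=\lambda+\mu$ and
$$\Theta_{ij}=\begin{pmatrix}h_{ij}I_\lambda&0\\ C_{ij}&h_{ij}I_\mu\end{pmatrix}.$$
For $w_1,\dots,w_K\in\mathbb F^d$, define
$$x_j=\sum_k\binom{V_{jk}}{V'_{jk}}w_k,\qquad y_i=\sum_j\Theta_{ij}x_j .$$
Then $x_j$ involves only messages known to transmitter $j$. Identity (2) says that
$$w_k=\sum_{i\in R_k}\big(U'_{ki}\ \ U_{ki}\big)\,y_i. \tag{4}$$

The $\Theta_{ij}$ commute, because any product of two of their strictly lower triangular parts is zero. For nonzero $p\in\mathbb Q[h]$, the matrix $p(\Theta)$ is triangular with diagonal entries $p(h)$, so it is invertible. Hence $\mathbb F^\nu$ carries a second structure of vector space over $F$, in which $h_{ij}$ acts as $\Theta_{ij}$. Call it the *twisted* structure. The action of $\mathbb Q$ is unchanged.

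*Step 2: truncation.* Let $\Gamma_t\subset\mathbb F$ be the $\mathbb Q$-span of all products of at most $t$ entries of $V$, $V'$ and the $\Theta_{ij}$. Its dimension $\gamma_t$ is nondecreasing and polynomially bounded in $t$. Therefore
$$\sup_t\ \gamma_t/\gamma_{t+2}=1. \tag{5}$$
Fix $t$ and take $w_k\in(\Gamma_t)^d$, with coordinate vector $u_k\in\mathbb Q^{d\gamma_t}$. All $x_j$ and $y_i$ then lie in $Y=(\Gamma_{t+2})^\nu$, which has dimension $D=\nu\gamma_{t+2}$ over $\mathbb Q$.

*Step 3: passing to polynomials.* Choose coordinate functionals $\phi_1,\dots,\phi_e$ on the twisted $F$-span of $Y$. Clear denominators so that they map $Y$ into $\mathbb Q[h]$. Let $\kappa$ exceed the degrees of all these values, and put
$$\phi=\sum_{l=1}^e h_{11}^{\kappa l}\phi_l .$$
The summands occupy disjoint ranges of $h_{11}$-degree, so $\phi$ is injective on $Y$. Since $\phi$ is $F$-linear for the twisted structure, $\phi(y_i)=\sum_jh_{ij}\phi(x_j)$.

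Let $f_1,\dots,f_D$ be the images under $\phi$ of a basis of $Y$. These polynomials are linearly independent over $\mathbb Q$, hence over $\mathbb C$. With $X_j=\phi(x_j)$, we have the polynomial identity
$$\sum_jh_{ij}X_j=\sum_{l=1}^Dc_{il}f_l, \tag{6}$$
where $c_i\in\mathbb Q^D$ is the coordinate vector of $y_i$.

The polynomial $X_j$ is linear in the data known to transmitter $j$. By (4), $u_k$ is a $\mathbb Q$-linear function of $(c_i)_{i\in R_k}$. These linear identities remain valid for complex data $u_k$.

*Step 4: parallel channels.* On $D$ parallel channels $H(1),\dots,H(D)$, transmitter $j$ sends the values $X_j(H(\ell))$. Since the $f_l$ are independent, the matrix $(f_l(H(\ell)))$ is generically invertible. By (6), receiver $i$ obtains $c_i$ plus Gaussian noise whose covariance does not depend on the power.

Every user therefore has $d\gamma_t$ interference-free streams. By (5), $d\gamma_t/D$ can be made arbitrarily close to $d/\nu$. For large $L$, use $\lfloor L/D\rfloor$ groups of $D$ channels. This proves the first part of attainability.

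*Step 5: one constant channel.* Choose the entries of all $u_k$ independently and uniformly from the integers in $[-Q,Q]$. After rescaling the basis of $Y$, we have $c_i\in\mathbb Z^D$ and $\|c_i\|=O(Q)$.

Apply Kleinbock's theorem to $f_2/f_1,\dots,f_D/f_1$. Also discard the null set on which some nontrivial integer combination of the $f_l$ vanishes. For almost every $H$ and every $\varepsilon>0$, there is then $c>0$ such that
$$\Big|\sum_lq_lf_l(H)\Big|\ge c\,\|q\|^{-(D-2)/2-\varepsilon}\qquad(0\ne q\in\mathbb Z^D).$$

Transmitter $j$ sends $Q^{(D-2)/2+2\varepsilon}X_j(H)$, using power $O(Q^{D+4\varepsilon})$. Distinct values of $c_i$ give noiseless outputs separated by at least a constant times $Q^\varepsilon$. Thus all $c_i$, and then all $u_k$, are recovered with error probability tending to zero as $Q\to\infty$.

Fano's inequality and independent random outer codes give each user the rate $(1-o(1))\,d\gamma_t\log Q$. Its DoF is at least $d\gamma_t/(D+4\varepsilon)$. Let $\varepsilon\to0$, take the union of the exceptional null sets over $t$, and use (5). For $L>1$, code separately on each channel. ∎

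## 3. Proof of Theorem 1

Put $a=M_t-1$ and $b=M_r-1$, so that $s=a+b$. By reciprocity we may assume $a\ge b$. Relabel the receivers cyclically so that $R_k=[k-b,k]$. Receiver $i$ then serves the users $[i,i+b]$. All intervals are intervals of integers.

We have $m\ge1$ and
$$2m+s\le K\le 2m+s+1 .$$
By Proposition 3 and (1), it suffices to construct a scheme with
$$\lambda=m+b,\qquad \mu=m+a,\qquad d=m+s .$$

### 3.1 Periodic maps

Let $\mathcal S^p$ be the space of finitely supported sequences $\mathbb Z\to\mathbb F^p$, and let $\mathcal S^p[i,j]$ be the subspace supported in $[i,j]$. A linear map between such spaces is *periodic* if it commutes with the shift by $K$. It has *order $r$* if, for every $k$, it maps sequences supported at $k$ to sequences supported in $[k,k+r]$.

Let $z$ act as the shift by $K$. Then $\mathcal S^p$ is a free module over $\mathbb F[z,z^{-1}]$, and the periodic maps are the module homomorphisms. Setting $z=1$ reduces positions modulo $K$ and turns a periodic map into a $K\times K$ block matrix. We call this *wrapping*. If $V,V'$ have order $a$ and $U,U'$ have order $b$, their wrappings have the supports required of a scheme.

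Define the reflected transpose by $(X^\dagger)_{ij}=(X_{-j,-i})^{\mathsf T}$. It reverses products and preserves order and periodicity.

A short exact sequence of free modules splits. It therefore stays exact under wrapping and under $\dagger$.

When $a=0$ or $b=0$, the conditions below involving $\mathcal S^0=0$ are vacuous.

### 3.2 Band relations satisfied by the channel

**Lemma 4.** *There are periodic maps $\Omega,\Omega^*:\mathcal S^a\to\mathcal S^\mu$ and $Z,Z^*:\mathcal S^\lambda\to\mathcal S^b$ with the following properties. The maps $\Omega,Z$ have order $m$, and $\Omega^*,Z^*$ have order $m+s$. After wrapping,*
$$H\Omega^*=\Omega,\qquad Z^*H=Z. \tag{7}$$
*Moreover, for every $j$:*

- **(A)** *The map $\xi|_{[j-m,\,j+a-1]}\mapsto(\Omega\xi)|_{[j,\,j+a-1]}$ is bijective.*
- **(B)** *$Z$ maps $\mathcal S^\lambda[j,j+b-1]$ bijectively onto $\mathcal S^b[j,j+m+b-1]$.*

Here the star is only a label.

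**Proof.** We first write $G$ as a quotient of band matrices, by a Jacobian argument like that of [1, Theorem 4]. Consider scalar periodic maps $\beta$ and $\beta^*$ of orders $m$ and $m+s$. Since $m+s<K$, we may identify them with their wrappings.

Let $\sigma$ be the cyclic shift by one. At $(I,\sigma^{m+s})$, the rational map $(\beta,\beta^*)\mapsto\beta^*\beta^{-1}$ has differential
$$(\dot\beta,\dot\beta^*)\mapsto\dot\beta^*-\sigma^{m+s}\dot\beta .$$
Its image contains every matrix supported on the cyclic diagonals $0,\dots,2m+s$. These are all the diagonals, since $K\le2m+s+1$. So the map is dominant.

Impose the following open condition on the unwrapped $\beta$: for every $j$, all maximal minors of the submatrix with rows $[j,j+a-1]$ and columns $[j-m,j+a-1]$ are nonzero. Each such minor is a nonzero polynomial. Indeed, the band entries of this submatrix are distinct variables. Any chosen columns $i_0<\dots<i_{a-1}$ satisfy $j+l-m\le i_l\le j+l$, so the diagonal of the minor lies in the band.

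The image of this nonempty open set contains the complement of a hypersurface defined over $\mathbb Q$. The entries of $G$ are algebraically independent over $\mathbb Q$, so $G$ lies in the image. We obtain $\beta,\beta^*$ over $\mathbb F$ with $H\beta^*=\beta$ and with all the minors nonzero.

Set
$$\Omega=(\beta\otimes I_\mu)\Xi,\qquad \Omega^*=(\beta^*\otimes I_\mu)\Xi,$$
where $\Xi$ is periodic and block diagonal, with $\mu\times a$ blocks $\Xi_i$. Then $H\Omega^*=\Omega$.

For fixed $j$, condition (A) is the nonvanishing of a determinant of size $a\mu$. It involves $\mu\le K$ consecutive blocks $\Xi_i$, which can be chosen independently. Give each of these $\Xi_i$ the columns $e_i,\dots,e_{i+a-1}$, where the standard basis of $\mathbb F^\mu$ is indexed modulo $\mu$. Each basis vector occurs in exactly $a$ of the blocks. The map in (A) then splits, by output coordinate, into $\mu$ of the invertible $a\times a$ submatrices above.

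Thus each of the $K$ determinants is a nonzero polynomial in $\Xi$. Since $\mathbb F$ is infinite, some $\Xi$ makes all of them nonzero.

Finally, repeat the construction for $H^\dagger$, with $b$ in place of $a$ and the same $m,s$, and apply $\dagger$. This gives $Z,Z^*$, and turns (A) into (B). ∎

**Lemma 5.** *There is a periodic map $S:\mathcal S^\mu\to\mathcal S^\lambda$ of order $s$ such that*
$$0\to\mathcal S^a\xrightarrow{\ \Omega\ }\mathcal S^\mu\xrightarrow{\ S\ }\mathcal S^\lambda\xrightarrow{\ Z\ }\mathcal S^b\to0 \tag{8}$$
*is exact.*

**Proof.** By (B), $Z$ maps $\mathcal S^\lambda[i,j]$ onto $\mathcal S^b[i,j+m]$ whenever the length $\ell=j-i+1$ is at least $b$. So $Z$ is surjective, and its kernel on such an interval has dimension
$$\ell(m+b)-(\ell+m)b=m(\ell-b).$$

In particular, $N_k=\ker Z\cap\mathcal S^\lambda[k,k+b]$ has dimension $m$. By (B), a nonzero element of $N_k$ is nonzero at position $k$. Hence the sum of the $N_k$ is direct, and the dimension count shows that it equals $\ker Z$. Periodically chosen bases of the $N_k$ define an injective periodic map $B:\mathcal S^m\to\mathcal S^\lambda$ of order $b$, with image $\ker Z$.

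Apply the same argument to $\Omega^\dagger$, and then apply $\dagger$. This gives an exact sequence
$$0\to\mathcal S^a\xrightarrow{\ \Omega\ }\mathcal S^\mu\xrightarrow{\ A\ }\mathcal S^m\to0$$
with $A$ of order $a$. Take $S=BA$. ∎

We next refactor $S$ as $VU$, with the factor of order $a$ on the left.

### 3.3 Constructing $U$ and $V$

By (B), $Z$ has periodic right inverses $J_+$ and $J_-$ such that, for $y$ supported at $k$,
$$\operatorname{supp}J_+y\subseteq[k,k+b-1],\qquad \operatorname{supp}J_-y\subseteq[k-m-b+1,k-m].$$

**Lemma 6.** *There is a periodic map $E:\mathcal S^b\to\mathcal S^\mu$ with $SE=J_+-J_-$ such that, for every $k$, the submatrix of $E$ with block rows $[k-b+1,k]$ and block columns $[k+1,k+\mu]$ is invertible.*

**Proof.** The submatrix is square, of size $b\mu$. By (8), some periodic $E_0$ satisfies $SE_0=J_+-J_-$. So does $E_0+\Omega X$ for every periodic $X:\mathcal S^b\to\mathcal S^a$.

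Since $b\le a$, property (A) lets us prescribe $\Omega\xi$ arbitrarily on $[k-b+1,k]$. The positions $k+1,\dots,k+\mu$ are distinct modulo $K$. Thus, for each fixed $k$, some periodic $X_k$ makes the indicated submatrix of $E_0+\Omega X_k$ invertible.

All $K$ determinants are therefore nonzero polynomials on the span of $X_1,\dots,X_K$. Choose a point of that span where none vanishes. ∎

Let $\mathcal W=\mathcal S^\mu\oplus\mathcal S^b$, and define
$$Ux=(x,0),\qquad V(x,y)=Sx+J_+y=S(x+Ey)+J_-y. \tag{9}$$
Then $ZV(x,y)=y$. By (8), the following sequences are exact:
$$0\to\mathcal S^a\xrightarrow{U\Omega}\mathcal W\xrightarrow{\ V\ }\mathcal S^\lambda\to0,
\qquad
0\to\mathcal S^\mu\xrightarrow{\ U\ }\mathcal W\xrightarrow{ZV}\mathcal S^b\to0. \tag{10}$$

We divide $\mathcal W$ among the users by intersecting two filtrations, as in a Birkhoff factorization. Put
$$
\begin{aligned}
\mathcal W_{\ge k}&=\{(x,y):\ x\text{ and }y\text{ vanish at positions}<k\},\\
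\mathcal W_{\le k}&=\{(x,y):\ x+Ey\text{ vanishes at positions}>k-b,\ \ y\text{ vanishes at positions}>k+\mu\}.
\end{aligned}
$$
We claim that
$$\mathcal W=\mathcal W_{\le k}\oplus\mathcal W_{\ge k+1}. \tag{11}$$
Equivalently, any finitely supported values of $x,y$ at positions $\le k$ extend uniquely to an element of $\mathcal W_{\le k}$.

To see this, note that $y$ must vanish beyond $k+\mu$. By Lemma 6, the equations $(x+Ey)_i=0$ for $i\in[k-b+1,k]$ have a unique solution for $y$ on $[k+1,k+\mu]$. The equations for $i>k$ then determine the remaining $x_i$. This proves (11).

Set $\mathcal W_k=\mathcal W_{\le k}\cap\mathcal W_{\ge k}$. By (11), $\mathcal W_{\ge k}=\mathcal W_k\oplus\mathcal W_{\ge k+1}$. It follows that
$$\dim\mathcal W_k=\mu+b=d,\qquad \mathcal W_{\ge i}\cap\mathcal W_{\le j}=\bigoplus_{k=i}^j\mathcal W_k .$$
Every vector lies in such an intersection, so $\mathcal W=\bigoplus_k\mathcal W_k$. Choose bases of the $\mathcal W_k$ periodically, and use them to identify $\mathcal W$ with $\mathcal S^d$. From now on, orders of maps into or out of $\mathcal W$ refer to this decomposition.

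*$U$ has order $b$.* If $x$ is supported at $i$, then $(x,0)\in\mathcal W_{\ge i}\cap\mathcal W_{\le i+b}$.

*$V$ has order $a$.* Let $w\in\mathcal W_k$. The first formula for $V$ in (9) shows that $Vw$ vanishes before $k$. The second shows that it vanishes beyond
$$\max(k-b+s,\ k+\mu-m)=k+a .$$

### 3.4 Constructing $U'$ and $V'$

**Lemma 7.** *There are periodic maps $U':\mathcal S^\lambda\to\mathcal W$ of order $b$ and $V':\mathcal W\to\mathcal S^\mu$ of order $a$ such that*
$$ZVU'=Z^*,\qquad V'U\Omega=\Omega^*. \tag{12}$$

**Proof.** Let $v\in\mathcal S^\lambda$ be supported at $i$. Put $y=Z^*v$, which is supported in $[i,i+m+s]=[i,i+b+\mu]$. Let $x$ equal $-Ey$ at positions $>i$ and zero elsewhere. Then $(x,y)\in\mathcal W_{\ge i}\cap\mathcal W_{\le i+b}$. Define $U'v=(x,y)$. This map is periodic, has order $b$, and satisfies $ZVU'=Z^*$.

For $V'$, it suffices to show that $(\Omega^*\xi)_j$ is a linear function of the components of $U\Omega\xi$ in $\mathcal W_{j-a},\dots,\mathcal W_j$. We can then extend these functions linearly, and choose them periodically, to obtain the block rows of $V'$.

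Suppose those components vanish. Write
$$U\Omega\xi=w_-+w_+,\qquad w_-\in\mathcal W_{\le j-a-1},\quad w_+\in\mathcal W_{\ge j+1}.$$
We have $Vw_-+Vw_+=0$. The first term is supported at positions $\le j-1$ and the second at positions $\ge j+1$, so both are zero.

Applying $Z$ shows that $w_\pm=(x_\pm,0)$. By the definitions of the filtrations, $x_-$ vanishes beyond $j-s-1$, and $x_+$ vanishes before $j+1$. Hence $\Omega\xi=x_-+x_+$ vanishes on $[j-s,j]$.

This interval has length at least $a$. Applying (A) to its subintervals of length $a$ shows that $\xi$ vanishes on $[j-s-m,j]$. Since $\Omega^*$ has order $m+s$, we get $(\Omega^*\xi)_j=0$, as required. ∎

### 3.5 Conclusion

Wrap all the maps. The matrices $U,U',V,V'$ have the required supports, and the sequences (10) remain exact. In particular, $VU\Omega=0$ and $ZVU=0$. For $\Delta=I-U'HV-UHV'$, equations (7) and (12) give
$$\Delta\,U\Omega=U\Omega-UH\Omega^*=0,\qquad ZV\Delta=ZV-Z^*HV=0 .$$
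By (10), $\operatorname{im}U\Omega=\ker V$ and $\ker ZV=\operatorname{im}U$. Thus (3) holds, and a scheme of type $(m+b,\ m+a,\ m+s)$ exists.

By Proposition 3, $(m+s)/(2m+s)$ is attainable. Substituting $K=2m+s$ or $K=2m+s+1$ shows that $K$ times this value is the right side of (1). ∎

## 4. Proof of Theorem 2

By reciprocity, it suffices to treat $T_k=\{k\}$ with $R_k$ the Hamming ball of radius $2r$. We take $d=\lambda$, $V=I$ and $V'=0$. Then $\Delta=(G\otimes I_\lambda-U')H$. By (3), we need only find $U,U'$ with the permitted supports and
$$\operatorname{im}(G\otimes I_\lambda-U')\subseteq\operatorname{im}U. \tag{13}$$

We do this by approximating the exchange of two tensor factors by a local operator. The approximation interpolates a polynomial on the typical values of a binomial variable. This idea comes from the non-rigidity results of Alman and Williams [8] and Alman [9].

**A local approximation.** Let $N=2^n$, and pad $G$ with zeros to an $N\times N$ matrix $\bar G$. Work in $\mathbb F^N\otimes\mathbb F^N$, with coordinates $(u,v)\in\{0,1\}^n\times\{0,1\}^n$. Say that $(u,v)$ is *located at node $u$*. An operator has *radius $\rho$* if its nonzero entries connect only nodes at Hamming distance at most $\rho$. Radii add under composition.

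Let $\tau_l$ exchange the bits $u_l$ and $v_l$. These are commuting involutions of radius one, and their product $\tau$ exchanges $u$ and $v$. Therefore
$$\bar G\otimes I=\tau\hat G\tau,\qquad\text{where }\hat G=I\otimes\bar G\text{ has radius }0.$$

The operator $\Lambda=\sum_{l=1}^n(I-\tau_l)/2$ has radius one and is diagonalizable. The exchange of two bits has eigenvalues $1,1,1,-1$. Hence the eigenvalue $j$ of $\Lambda$ has multiplicity $\binom nj3^{n-j}$, and $\tau$ acts on that eigenspace as $(-1)^j$.

Let $\mathcal J$ be the set of the $r$ integers $j$ with $n/4-r/2\le j<n/4+r/2$. Choose a polynomial $p$ of degree at most $r-1$ with $p(j)=(-1)^j$ on $\mathcal J$. Put
$$P=p(\Lambda),\qquad \Pi=\prod_{j\in \mathcal J}(\Lambda-jI),\qquad \mathcal E=\operatorname{im}\Pi .$$
The operators $P$ and $\Pi$ have radii $r-1$ and $r$. The space $\mathcal E$ is the sum of the eigenspaces with $j\notin \mathcal J$, so $\operatorname{im}(\tau-P)\subseteq\mathcal E$. Hoeffding's inequality gives
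$$\theta:=\dim\mathcal E=N^2\Pr[\mathrm{Bin}(n,1/4)\notin \mathcal J]\le2N^2e^{-r^2/(2n)}. \tag{14}$$
From the identity
$$\bar G\otimes I-P\hat GP=(\tau-P)\hat G\tau+P\hat G(\tau-P)$$
we obtain
$$\operatorname{im}(\bar G\otimes I-P\hat GP)\subseteq\mathcal E+P\hat G\mathcal E. \tag{15}$$

**Distributing the error space evenly.** Choose a set $\mathcal I$ of $\theta$ column indices of $\Pi$ whose columns span $\mathcal E$. For each $g\in\{0,1\}^n$, translation by $(g,g)$ modulo 2 commutes with every $\tau_l$. The columns indexed by $\mathcal I+(g,g)$ therefore also span $\mathcal E$.

Take the direct sum of $N$ copies of the whole construction, one for each $g$. In copy $g$, select the columns indexed by $\mathcal I+(g,g)$. Each node now has $\lambda=N^2$ coordinates and is the location of exactly $\theta$ selected indices.

For each selected column $c$ whose index is located at $u$, assign the two vectors $c$ and $P\hat Gc$ to node $u$. Both are supported within distance $2r-1$ of $u$. The assigned vectors span the right side of (15) in every copy.

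**Removing the extra nodes.** A node $u\ge K$ has leading bit one. Reassign its vectors to the adjacent node $u-2^{n-1}<K$. Each node $i<K$ now holds at most $4\theta$ vectors, all supported within distance $2r$ of $i$.

Delete all coordinates located at nodes $\ge K$. Let $U'$ be the resulting submatrix of the direct sum of the copies of $P\hat GP$. It has radius $2r-2$. Let block column $i$ of $U$ consist of the truncated vectors held by node $i$, padded with zero columns to width $\mu=4\theta$.

Both matrices have the permitted supports, and (15) implies (13). By Proposition 3 and (14), we attain the per-user DoF
$$\frac{\lambda}{\lambda+\mu}\ge1-\frac{4\theta}{N^2}\ge1-8e^{-r^2/(2n)} .$$
Finally, a Hamming ball of radius $2r$ has at most $(n+1)^{2r}$ points. ∎

**Remark.** For these transmit sets, a radius of order $\sqrt n$ is also necessary. By [1, Theorem 1], the per-user DoF $d_k$ satisfy
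$$\sum_{k:\ T_k\subseteq\mathcal A\text{ or }R_k\subseteq\mathcal B}d_k\le\max(|\mathcal A|,|\mathcal B|)$$
for all sets $\mathcal A,\mathcal B$. Take $K=2^n$. Let $\mathcal A$ consist of the labels of weight at most $n/2+r$, and $\mathcal B$ of those of weight greater than $n/2-r$. Every user appears in the sum, so the sum DoF is at most $K\big(1/2+O(r/\sqrt n)\big)$.
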